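\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\sV}{\mathsf V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bl}{\mathsf b}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Confidence intervals of arbitrary order\\ for the integrated volatility}
\author{Claude}
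\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct confidence intervals for the quadratic variation of a continuous diffusion model, observed at $n$ time points with or without noise, whose one-sided coverage errors are $O(n^{-N})$ for any prescribed $N$. The intervals are computed from the observations alone. The drift, the leverage effect, the latent volatility factors and the law of the noise are all unknown. We apply a data-driven increasing polynomial to the studentized pre-averaging estimator, or to studentized realised volatility, and the length of the interval is unchanged to first order. The correction is larger than a classical Edgeworth correction by an arbitrarily small power of $n$. We prove that some excess is necessary: no correction of the classical size is even second order accurate over all models with leverage.
\end{abstract}

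\section{Introduction}
The first order theory of volatility estimation from high frequency data is well understood. Realised volatility converges to the quadratic variation at the rate $r_n=n^{-1/2}$. Under microstructure noise, the {\it pre-averaging} estimators of \cite{PV,JLMPV} converge at the rate $r_n\asymp n^{-1/4}$. In both cases the limit is mixed normal, and studentization yields confidence intervals that require no knowledge of the model. Their one-sided coverage error is typically of order $r_n$, which is large in the presence of noise.

Two lines of research address this problem. The first one constructs refined intervals by Edgeworth corrections, the bootstrap or empirical likelihood, see \cite{GM,ZMA,HV,Ho,CMO}. The refinements are derived in models where one may condition on the volatility path, which rules out the {\it leverage effect}, and usually the drift is excluded as well. (The paper \cite{HLL} admits leverage, but it concerns spot volatility on windows that are too short for leverage to matter.) The second line is the theory of expansions with mixed normal limits \cite{Y}. It allows for drift and leverage, and it has been applied to power variations in \cite{PY}. Our starting point is the paper of Podolskij, Veliyev and Yoshida \cite{PVY}, who obtain the second order expansion of a studentized pre-averaging estimator and suggest using it to improve confidence regions.

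That last step meets a basic obstacle. The coefficients of the expansion are {\it expectations} of functionals of the drift and of Malliavin derivatives of the volatility. One path on a finite time interval does not determine them, since models with different coefficients can have equivalent laws. The classical inversion of Edgeworth expansions \cite{Ha83,AS} and the bootstrap both rest on consistent estimation of the coefficients. To the best of our knowledge, no model-free one-sided interval with coverage error $o(r_n)$ has been available under leverage.

The aim of this paper is to solve this problem to all orders. Let $T_n$ be the studentized estimator. For any $N$ and $\delta>0$ we construct an increasing polynomial $\Psi_n$, whose coefficients are functions of the data, such that
\[
d_{TV}\big(\Psi_n(T_n),\,N(0,1)\big)=O(n^{-N})\qquad\text{and}\qquad \Psi_n(y)=y+O(r_nn^{\delta}).
\]
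The same $\Psi_n$ works in all smooth diffusion models with any finite number of latent factors. The result covers the estimator of \cite{PVY}, the overlapping estimator of \cite{JLMPV} and realised volatility. The noise may be non-Gaussian and state dependent, and no H\"ormander condition is imposed. We also show that $\delta=0$ is impossible, even if one only asks for the error $o(r_n)$ and the price is a martingale. In particular, no bootstrap that obeys the usual Berry--Esseen bound is second order accurate in all models with leverage.

Our approach uses estimators of the Edgeworth coefficients that are almost {\it unbiased}, although they are not consistent. The error of the normal approximation is a small linear functional, with known weights, of derivatives of moment functions of the observations. These functions are smooth in the ordered time arguments. Their derivatives can therefore be estimated on a very coarse grid, with arbitrarily small bias and slowly growing variance. Subtracting the estimate creates a new error of the same kind and of smaller order, so the step can be repeated.

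The rest of the text is arranged as follows. Section \ref{s2} introduces the models and the estimators, and Section \ref{s3} decomposes the estimation error. Section \ref{s4} develops the unbiased estimation. The main theorem is stated in Section \ref{s5} and the impossibility result in Section \ref{s6}. Section \ref{s7} gives an explicit second order correction. Section \ref{s8} contains the remaining proofs.

\section{Setting}\label{s2}
We put $t_i=i/n$ and $I_i=(t_{i-1},t_i]$. The state of the market is an $\R^d$-valued diffusion
\begin{equation}
dS_t=b^{[1]}(S_t)\,dW_t+b^{[2]}(S_t)\,dt,\qquad t\in[0,1],
\end{equation}
where $W$ is a multivariate Brownian motion independent of $S_0$. The efficient price $X$ is the first coordinate of $S$. The other coordinates, one of which may be time, are not observed. Let $\sigma$ be the first row of $b^{[1]}$ and $c=|\sigma|^2$. The object of interest and the observations are
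\begin{equation}
V=\int_0^1c(S_t)\,dt,\qquad Y_{t_i}=X_{t_i}+\eps_{t_i},\qquad \eps_{t_i}=\chi(S_{t_i},\xi_i),\quad 0\le i\le n.
\end{equation}
The $\xi_i$ are i.i.d.\ standard normal and independent of $(S_0,W)$. The unknown function $\chi$ satisfies $\E[\chi(x,\xi_0)]=0$, and we set $w(x)=\E[\chi(x,\xi_0)^2]$. The $\sigma$-field $\F_t$ is generated by $S_0$, $(W_s)_{s\le t}$ and $(\xi_i)_{t_i\le t}$. In $\F_{t_i-}$ we omit $\xi_i$.

We treat two frameworks at once, each with an integer window $k=k_n$.
\begin{itemize}
\item[(a)] {\it Noisy data:} $k=\theta\sqrt n+O(1)$ for some $\theta>0$.
\item[(b)] {\it No noise:} $\chi=0$ and $k=1$. All noise terms below are then deleted.
\end{itemize}
We write $h=k/n$, $r=r_n=h^{1/2}$ and $d_n=\lfloor 1/h\rfloor$. Note that $r=O(n^{-1/4})$, and that $k^{-1/2}\asymp r$ in framework (a).

For random variables, $G=O(a_n)$ means that $G/a_n$ is bounded in every $L^p$, uniformly in $n$ and in all time indices. We denote by $H_j$ the monic Hermite polynomials, by $\Phi$ the standard normal distribution function, and we put $\g(f)=\int f\,d\Phi$.

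To describe the estimators, let
\[
\zeta_{(i,1)}=\sqrt n\,(X_{t_i}-X_{t_{i-1}}),\qquad \zeta_{(i,2)}=\eps_{t_i}.
\]
A {\it form} of degree $m$ at position $j$ is a random variable
\begin{equation}\label{form}
\sQ=k^{-m/2}\sum_{\lambda_1,\dots,\lambda_m}q(\lambda_1,\dots,\lambda_m)\,\zeta_{\lambda_1}\cdots\zeta_{\lambda_m}.
\end{equation}
Here the coefficients are known symmetric numbers with $|q|\le K$, they vanish unless $|i_l-jk|\le Kk$ for all $\lambda_l=(i_l,a_l)$, and $K$ does not depend on $n$ or $j$. We write $\E^{c,w}$ and $\Cov^{c,w}$ for moments computed as if the $\zeta_\lambda$ were independent centred normal variables, with constant variance $c$ for $\lambda=(i,1)$ and $w$ for $\lambda=(i,2)$.

We fix an estimator $V_n$ and a variance estimator $F_n$. We only require that they are correct to first order in this Gaussian reference model.
\begin{description}
\item[{[E]}] The statistics are $V_n=h\sum_{j=0}^{d_n-1}\sV_j$ and $F_n=h\sum_{j=0}^{d_n-1}\sF_j$, where $\sV_j$ and $\sF_j$ are forms of degree $2$ and $4$ at position $j$. There is a homogeneous quadratic polynomial $\gamma$ such that, coefficientwise in $(c,w)$,
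\begin{gather*}
\E^{c,w}[\sV_j]=c+O(h),\qquad \E^{c,w}[\sF_j]=\gamma(c,w)+O(r),\\
\textstyle\sum_l\Cov^{c,w}(\sV_j,\sV_l)=\gamma(c,w)+O(r),
\end{gather*}
uniformly over all but a bounded number of positions $j$.
\end{description}
A {\it model} is a choice of the dimensions, the law of $S_0$ and the functions $b^{[1]},b^{[2]},\chi$ within the given framework, subject to the next condition. An object is {\it universal} if it does not depend on the model. We write $C_p^\infty$ for the smooth functions whose derivatives of all orders grow at most polynomially.
\begin{description}
\item[{[V]}] {\bf (i)} The functions $b^{[1]},b^{[2]}$ are smooth with bounded derivatives of all positive orders, $\chi\in C_p^\infty$, and $S_0$ has moments of all orders.

{\bf (ii)} $\gamma_0:=\inf_x\gamma(c(x),w(x))>0$.
\end{description}
The asymptotic conditional variance is $C=\int_0^1\gamma(c(S_t),w(S_t))\,dt$. We fix a smooth function $\beta>0$, bounded together with all its derivatives, with $\beta(x)=x^{-1/2}$ for $x\ge1$. Then we define
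\begin{equation}
Z_n=r^{-1}(V_n-V),\qquad B_n=h^{-1/2}\beta(F_n/h),\qquad T_n=B_nZ_n .
\end{equation}
Thus $T_n$ is the usual studentized statistic $Z_n/\sqrt{F_n}$ whenever $F_n\ge h$.

\begin{example}\label{ex}
Let $g\ge0$ be a continuous, piecewise $C^1$ function on $[0,1]$ with piecewise Lipschitz derivative, $g(0)=g(1)=0$ and $g\not\equiv0$. Put $\psi_1=\int (g')^2$, $\psi_2=\int g^2$, $\psi_3=\int g$, $\Delta_i^nY=Y_{t_i}-Y_{t_{i-1}}$ and $\overline Y_i=\sum_{l=1}^{k-1}g(l/k)\Delta^n_{i+l}Y$. In framework (a), summation by parts shows that $\overline Y_i/r$ is a form of degree one, and for $0\le l\le k$
\[
h^{-1}\Cov^{c,w}(\overline Y_i,\overline Y_{i+l})=c\,\phi_2(l/k)+\theta^{-2}w\,\phi_1(l/k)+O(1/k),
\]
where $\phi_1(s)=\int_s^1g'(u)g'(u-s)du$ and $\phi_2(s)=\int_s^1g(u)g(u-s)du$. Grouping the summands into blocks of $k$ indices gives [E] in the first two cases below. The third case is immediate.

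(i) The estimator of \cite{PVY} is, up to factors $1+O(1/k)$ which do not affect [E],
\[
V_n=\frac1{\psi_2}\sum_{j=0}^{d_n-1}\overline Y_{jk}^2-\frac{\psi_1}{2\psi_2k^2}\sum_{i=1}^n(\Delta_i^nY)^2,\qquad F_n=\frac{2}{3\psi_2^2h}\sum_{j=0}^{d_n-1}\overline Y_{jk}^4 .
\]
Here $\gamma=2(c+\psi_1w/(\theta^2\psi_2))^2$.

(ii) The estimator of \cite{JLMPV} has $(k\psi_2)^{-1}\sum_{i=0}^{n-k+1}\overline Y_i^2$ as its first term, and $\gamma=4\psi_2^{-2}\int_0^1(c\phi_2+\theta^{-2}w\phi_1)^2$. Away from the boundary one may take
$\sF_j=\frac12(\sV_j-\sV_{j+3})\sum_{|l|\le1}(\sV_{j+l}-\sV_{j+3+l})$.

(iii) In framework (b), realised volatility $V_n=\sum_i(\Delta_i^nX)^2$ with $F_n=\frac{2n}3\sum_i(\Delta_i^nX)^4$ has $\gamma=2c^2$.

In all three cases [V](ii) means that $c+w$ is bounded away from zero. The models of \cite{PVY}, including those with constant volatility, satisfy [V].
\end{example}

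\section{Stochastic decomposition of $Z_n$}\label{s3}
In this section, we centre the forms and identify the dominating martingale. Let
\[
\Omega_{(i,1)}=n\int_{I_i}c(S_t)\,dt,\qquad \Omega_{(i,2)}=w(S_{t_i}).
\]
We define $\E^\Omega$ and $\Cov^\Omega$ like $\E^{c,w}$ and $\Cov^{c,w}$, but with the random variances $\Omega_\lambda$, and we put $\overline{\sQ}=\E^\Omega[\sQ]$. Then
\begin{equation}\label{dec}
Z_n=r\sum_j(\sV_j-\overline{\sV}_j)+r\Upsilon_n,\qquad \Upsilon_n=\sum_j\overline{\sV}_j-V/h .
\end{equation}
Let $q_j$ be the coefficients of $\sV_j$ and $q=\sum_jq_j$. Two approximations of $C$ are
\begin{equation}\label{Cprime}
C_n'=h\sum_{j,l}\Cov^\Omega(\sV_j,\sV_l)=\frac2{nk}\sum_{\lambda,\lambda'}q(\lambda,\lambda')^2\Omega_\lambda\Omega_{\lambda'},\qquad C_n''=h\sum_j\overline{\sF}_j .
\end{equation}

\begin{lemma}\label{struct}
Let $e,e'$ range over $\{c,w\}$.
\begin{itemize}
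\item[(i)] $\Upsilon_n$ is a sum of two terms $\alpha_ne(S_0)+\int_0^1\varphi_n(t)\,de(S_t)$, where $\alpha_n$ and $\varphi_n$ are deterministic, universal and uniformly bounded.
\item[(ii)] $C_n'-C$ and $C_n''-C$ are finite sums of terms
\[
\int e(S_u)e'(S_u)\,\mu_n(du)\quad\text{and}\quad\int e(S_u)\big(e'(S_{t'})-e'(S_t)\big)\,\mu_n'(du,dt,dt'),
\]
with universal signed measures of total variation $O(r)$ and $O(1)$, respectively, and $|t-t'|=O(h)$ on the support of $\mu_n'$. In particular, both differences are $O(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The variable $\overline{\sV}_j-h^{-1}\int_{jh}^{(j+1)h}c(S_t)dt$ is a sum of integrals of $c(S_t)$ and $w(S_t)$ against measures of bounded variation that are supported within $O(h)$ of $jh$. By [E] their masses are $O(h)$, with boundedly many exceptions. Hence $\Upsilon_n$ is a sum of two integrals $\int e(S_t)\nu(dt)$ with $\sup_t|\nu([t,1])|=O(1)$. Take $\alpha_n=\nu([0,1])$ and $\varphi_n(t)=\nu([t,1])$.

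(ii) Each of $C_n',C_n'',C$ equals $h$ times a sum over $j$ of mixtures, of bounded variation, of products $e(S_t)e'(S_{t'})$ with $t,t'=jh+O(h)$. Replacing $t$ and $t'$ by $jh$ produces terms of the second kind. By [E] the resulting expressions differ by terms of the first kind.
\end{proof}

We order the indices $\lambda$ lexicographically and set $U_\lambda=2k^{-1/2}\sum_{\lambda'<\lambda}q(\lambda,\lambda')\zeta_{\lambda'}$. Furthermore, let $U_i'=U_{(i,2)}$ and
\begin{align*}
U(t)&=U_{(i,1)}+2r^{-1}q((i,1),(i,1))\,(X_t-X_{t_{i-1}}),\qquad t\in I_i,\\
M_n&=\int_0^1U(t)\sigma(S_t)\,dW_t+\frac1{\sqrt n}\sum_iU_i'\eps_{t_i},\\
C_n&=\int_0^1U(t)^2c(S_t)\,dt+\frac1n\sum_i(U_i')^2w(S_{t_i}).
\end{align*}

\begin{proposition}\label{first}
It holds that $M_n=O(1)$, $Z_n=M_n+O(r)$, $C_n=C+O(r)$ and $F_n=C+O(r)$.
\end{proposition}
\begin{proof} See Section \ref{s8}.\end{proof}

\section{Unbiased estimation of Edgeworth coefficients}\label{s4}
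In this section, we introduce a class of parameters that contains the errors of the normal approximation and whose members can be estimated with negligible bias.

\subsection{Correlation functions}
Let $L$ and $P_t$ be the generator and the semigroup of the Markov process
$\bar S_t=(S_t,\int_0^t\gamma(c(S_u),w(S_u))du)$.
Under [V](i) the derivatives of the stochastic flow of $S$ have bounded moments, see \cite{K}. Therefore $P_t$ maps $C_p^\infty$ into itself, with bounds uniform in $t\le1$, and $\partial_tP_t=LP_t=P_tL$ on $C_p^\infty$.

For integers $a\ge0$ let $y_a(x)=\E[(x^1+\chi(x,\xi_0))^a]$. We identify a function with the operator of multiplication by it. An {\it observable operator} is a universal expression obtained from the $y_a$ by linear combinations, products and commutators $A\mapsto[L,A]=LA-AL$. For functions $e,e'$ of $x$,
\[
\Gamma(e,e'):=[[L,e],e']=(\partial_xe)\,b^{[1]}(b^{[1]})^{\top}(\partial_xe')^\top
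\]
is again a function. The {\it observable functions} are those obtained from the $y_a$ by linear combinations, products and $\Gamma$. They include $x^1=y_1$, $c=\Gamma(y_1,y_1)$ and the cumulants $\kappa_m(x)$ of $\chi(x,\xi_0)$, in particular $w=\kappa_2$.

For an integer $s\ge0$, fix a function $f_s\in C_p^\infty$ of the last coordinate $z$ which equals $z^{-s/2}$ for $z\ge\gamma_0/2$. A {\it correlation function} is
\begin{equation}\label{rho}
\rho(u_1,\dots,u_m)=\E\big[(P_{u_1}A_1P_{u_2-u_1}A_2\cdots A_mP_{1-u_m}f_s)(\bar S_0)\big],
\end{equation}
where $0\le u_1\le\dots\le u_m\le1$ and the $A_l$ are observable operators. We say that $A_l$ is {\it inserted} at time $u_l$. We call $\rho$ {\it basic} if $A_l=y_{a_l}$ for all $l$. At distinct sampling times a basic function is a moment of the data:
\begin{equation}\label{basic}
\rho(u_1,\dots,u_m)=\E\big[Y_{u_1}^{a_1}\cdots Y_{u_m}^{a_m}C^{-s/2}\big].
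\end{equation}

\begin{lemma}\label{smooth}
Every correlation function is $C^\infty$ on the closed simplex. It is a universal finite linear combination of partial derivatives of basic correlation functions, evaluated at points obtained by repeating coordinates.
\end{lemma}
\begin{proof}
Differentiation of \eqref{rho} in $u_l$ replaces $A_l$ by $[L,A_l]$. Setting $u_l=u_{l+1}$ inserts the product $A_lA_{l+1}$. Since $[L,\cdot\,]$ is a derivation, every observable operator is a linear combination of products of iterated commutators $[L,\dots[L,y_a]\dots]$.
\end{proof}

\subsection{Simple statistics}
From now on the target order $N\ge1$ is fixed. For a sequence $\vartheta_n$ of real functions of the model, we write $\vartheta_n\in\cL(a_n)$ if in every model
\begin{equation}\label{L}
\vartheta_n=\sum_l\int\rho_l\,d\mu_{n,l}+O(n^{-N})\qquad\text{(finite sum)}.
\end{equation}
Here the $\rho_l$ are correlation functions that do not depend on $n$, and the $\mu_{n,l}$ are universal signed measures of total variation $O(a_n)$. A {\it simple statistic of size $a_n$} is a linear combination $R_n$ of monomials
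\[
Y_{t_{i_1}}\cdots Y_{t_{i_m}}B_n^s,
\]
with $m$ and $s$ bounded in $n$, whose coefficients are universal and have $\ell^1$-norm $O(a_n)$. Sizes multiply under products. We obtain $R_n^\circ$ from $R_n$ by substituting $C^{-1/2}$ for $B_n$.

The next two propositions are the core of the paper. The first says that $T_n$ is nearly normal and nearly independent of every simple statistic, with an error that belongs to $\cL$. The second says that such errors can be estimated.

\begin{proposition}\label{indep}
Let $R_n$ be simple of size $a_n=O(1)$ and let $f$ be a polynomial. Then
\[
\E[f(T_n)R_n]-\g(f)\,\E[R_n^\circ]\in\cL(ra_n).
\]
By the case $f=1$, the same holds with $\E[R_n]$ in place of $\E[R_n^\circ]$.
\end{proposition}

\begin{proposition}\label{estim}
Let $\vartheta_n\in\cL(a_n)$ with $a_n=O(r)$ and let $0<\delta\le1/16$. Then there is a simple statistic $R_n$ of size $a_nn^\delta$ such that $\E[R_n]=\vartheta_n+O(n^{-N})$ in every model.
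\end{proposition}
\begin{proof}[Proofs] See Section \ref{s8}.\end{proof}

\section{Main results: Confidence intervals of arbitrary order}\label{s5}
\subsection{Reduction to Hermite moments}
We first show that it suffices to correct finitely many moments. For elements of a fixed Wiener chaos, an expansion of the following type is due to \cite{MPS}. As in \cite{B,MPS}, our proof iterates Stein's equation.

\begin{proposition}\label{herm}
Let $T_n'=T_n+\sum_{p=0}^{p_0}R_{n,p}T_n^p$, where the $R_{n,p}$ are simple of size $r^{1/2}$. There is an integer $m$, depending only on $p_0$ and $N$, such that in every model $\E[H_j(T_n')]=O(n^{-N})$ for each $j\ge m$, and
\[
\sup_{|f|\le1}\Big|\E[f(T_n')]-\sum_{j=0}^{m-1}\frac{\g(fH_j)}{j!}\,\E[H_j(T_n')]\Big|=O(n^{-N}),
\]
where the supremum runs over measurable functions.
\end{proposition}
\begin{proof} See Section \ref{s8}.\end{proof}

\subsection{The normalizing transformation}
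With a polynomial $\pi$ we associate
\begin{equation}\label{mono}
\psi_\pi(y)=y-\pi(y)+\int_0^y\pi'(x)^2dx .
\end{equation}
The last term is a variant of a device of \cite{Ha92}. It ensures that $\psi_\pi'\ge3/4$. Fix $0<\delta\le1/16$ and start from $\Psi^{(0)}(y)=y$. Given $\Psi^{(\nu)}$, let $m$ be the integer of Proposition \ref{herm} for $\Psi^{(\nu)}(T_n)$. Let $R_j$ be the estimator of $\E[H_j(\Psi^{(\nu)}(T_n))]$ provided by Proposition \ref{estim}, and put
\begin{equation}\label{rec}
\Psi^{(\nu+1)}=\psi_\pi\circ\Psi^{(\nu)}\qquad\text{with}\qquad \pi=\sum_{j=1}^{m-1}\frac{R_j}{j!}H_{j-1}.
\end{equation}
We can now state our main result.

\begin{theorem}\label{main}
Suppose that $[E]$ holds, and let $N\in\mathbb N$ and $0<\delta\le1/16$. The recursion \eqref{rec} is well defined, and $\Psi_n=\Psi^{(8N)}$ is an increasing polynomial bijection of $\R$ of bounded degree whose coefficients are universal functions of the observations. In every model satisfying $[V]$, the coefficients of $\Psi_n(y)-y$ are $O(r_nn^\delta)$ and
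\[
d_{TV}\big(\Psi_n(T_n),\,N(0,1)\big)=O(n^{-N}).
\]
\end{theorem}
\begin{proof} See Section \ref{s8}.\end{proof}

Since $\Psi_n$ does not involve $V$ and $\Psi_n'\ge(3/4)^{8N}$, we immediately obtain nested confidence bounds.

\begin{corollary}\label{ci}
For $\alpha\in(0,1)$ let $z_\alpha=\Phi^{-1}(\alpha)$ and $\widehat V_n(\alpha)=V_n-r_nB_n^{-1}\Psi_n^{-1}(z_\alpha)$. In every model,
\[
\sup_{0<\alpha<1}\big|\p[V\le\widehat V_n(\alpha)]-(1-\alpha)\big|=O(n^{-N}).
\]
For fixed $\alpha$, the bound $\widehat V_n(\alpha)$ differs from the standard bound $V_n-r_nB_n^{-1}z_\alpha$ by $O(r_n^2n^\delta)$.
\end{corollary}

\begin{remark}
The constants depend on the model only through the dimensions, $\gamma_0$, finitely many moments of $S_0$ and growth bounds for finitely many derivatives of $b^{[1]},b^{[2]},\chi$. The results are therefore uniform over classes in which these are controlled. We have not tracked the growth of the constants in $N$ and $1/\delta$, and we make no claim about finite samples. Jumps, rough volatility and lattice valued noise are outside our setting.
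\end{remark}

\section{Corrections of the classical size}\label{s6}
Cornish--Fisher and bootstrap corrections change the $p$-value $\Phi(T_n)$ by $O(r_n)$. We now show that this is too little. Let $\p_0$ be the model
\[
dX_t=\big(1+\tfrac12\tanh Q_t\big)dW_t^1,\qquad dQ_t=e_0(t)\,dW_t^2,\qquad X_0=Q_0=0,
\]
where $e_0$ is smooth, supported in $(1/2,1)$ and $\int e_0^2=1$. In framework (a) the noise is standard normal. This model has neither drift nor leverage.

\begin{theorem}\label{lower}
Consider any of the estimators in Example \ref{ex}. Let $\hat p_n$ be a universal $[0,1]$-valued function of the observations and of $V$. Suppose that
\begin{equation}\label{second}
\sup_{0\le\alpha\le1}\big|\p[\hat p_n\le\alpha]-\alpha\big|=o(r_n)
\end{equation}
in each model in which $X$ is a martingale. Then $r_n^{-1}\E_0|\hat p_n-\Phi(T_n)|\to\infty$.
\end{theorem}
\begin{proof}
We first construct alternatives in which the volatility reacts to past returns. Let $e_1,\dots,e_J$ be smooth orthonormal functions supported in $(0,1/2)$ and $G_l=\int e_l\,dW^1$. Set
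\[
\Sigma=\frac1{\sqrt J}\sum_{l=1}^J(\E_0[\cos G_l]-\cos G_l),\qquad \ell(G)=\tfrac12\sin\Sigma,\qquad \Lambda=\ell(G)\tanh Q_1,
\]
and $d\p_J=(1+\Lambda)\,d\p_0$. The density process equals $1$ for $t\le1/2$. For $t\ge1/2$ it equals $1+\ell(G)v(t,Q_t)$, where $v(t,x)=\E_0[\tanh(x+Q_1-Q_t)]$. By Girsanov's theorem, $W^1$ remains a Brownian motion under $\p_J$, and $Q$ acquires the drift $e_0^2\,\ell\,\partial_xv/(1+\ell v)$. After adjoining time and the processes $\int_0^te_l\,dW^1$ to the state, this drift is a smooth function of the state with bounded derivatives. So $\p_J$ is a model in which $X$ is a martingale.

Take $m$ from Proposition \ref{herm} with $T_n'=T_n$ and $N=1$. Choose a smooth, compactly supported $f$ with $\g(fH_j)=1_{\{j=1\}}$ for $j<m$, and put $\tilde f=f\circ\Phi^{-1}$. We apply Proposition \ref{herm} and \eqref{second} under $\p_J$ and under $\p_0$ and subtract. This gives
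\[
\E_0[\Lambda f(T_n)]=\E_0[\Lambda T_n]+o(r),\qquad \E_0[\Lambda\tilde f(\hat p_n)]=o(r).
\]
By Section \ref{s3} we have $T_n=C^{-1/2}Z_n'+O(r)$ under $\p_0$, where $Z_n'=r\sum_j(\sV_j-\overline{\sV}_j)$. Since $|\Lambda|\le1$ and $\tilde f$ is Lipschitz, there is a constant $K$, independent of $J$, with
\begin{equation}\label{low}
\big|\E_0[\Lambda C^{-1/2}Z_n']\big|\le K\,\E_0|\hat p_n-\Phi(T_n)|+Kr+o(r).
\end{equation}

Given $W^2$, the $\zeta_\lambda$ are independent normal variables with variances $\Omega_\lambda$ under $\p_0$. By symmetry, $\E_0[\partial_l\partial_{l'}\ell(G)]=\ell_J1_{\{l=l'\}}$ for some number $\ell_J$. Two Gaussian integrations by parts yield
\begin{align*}
\E_0[\ell(G)Z_n'\,|\,W^2]&=\ell_J\,\frac{rn}k\sum_{l=1}^J\sum_{i,i'}q((i,1),(i',1))\int_{I_i}e_l\int_{I_{i'}}e_l\\
&=r\big(J\ell_J\,\bar q+o(1)\big).
\end{align*}
Here $\bar q$ is the limit of $k^{-2}\sum_{i,i'}q_j((i,1),(i',1))$ at interior positions. It equals $\psi_3^2/\psi_2>0$ for pre-averaging and $1$ for realised volatility. Moreover,
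\[
2\sqrt J\,\ell_J=\E_0[\cos G_1\cos\Sigma]-J^{-1/2}\E_0[\sin^2G_1\sin\Sigma]
\]
has a positive limit by the central limit theorem. Hence $J\ell_J\to\infty$.

Finally, $\varkappa=\E_0[C^{-1/2}\tanh Q_1]$ is negative. Indeed, the process $Q_t-Q_1\int_0^te_0^2$ is independent of $Q_1$. Given this process, $C$ is strictly increasing in $Q_1$, because $\gamma$ has non-negative coefficients by \eqref{Cprime} and its coefficient of $c^2$ is positive. Now \eqref{low} implies
\[
\liminf_{n\to\infty} r^{-1}\E_0|\hat p_n-\Phi(T_n)|\ge K^{-1}|\varkappa|\,\bar q\,J\ell_J-1,
\]
and we let $J\to\infty$.
\end{proof}

\begin{corollary}
No transformation has the properties stated in Theorem \ref{main} with $\delta=0$ for these estimators. Furthermore, let $\widehat G_n$ be any data-based distribution function, for instance a bootstrap distribution, with $\E_0[\sup_y|\widehat G_n(y)-\Phi(y)|]=O(r_n)$. Then $\hat p_n=\widehat G_n(T_n)$ violates \eqref{second} in some model in which $X$ is a martingale.
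\end{corollary}

\section{Example}\label{s7}
We compute a second order correction for realised volatility, where $r=n^{-1/2}$ and $\Upsilon_n=0$. Let $\rho(t,t')=\E[X_tX_{t'}C^{-1/2}]$ for $t\le t'$, and
\[
\mathfrak a=\int_0^1(\partial_1\partial_2\rho)(t,t)\,dt,\qquad \mathfrak b=\E\Big[C^{-3/2}\int_0^1c(S_t)^3dt\Big].
\]
We have $T_n^p=Z_n^pC^{-p/2}-\frac p2Z_n^pC^{-p/2-1}(F_n-C)+O(r^2)$. In the terminology of the proof of Lemma \ref{mom}, three components are of order $r$. They are a single $\sV$-form with two singleton blocks, a cycle of three $\sV$-forms, and an $\sF$-form paired with one $\sV$-form. The first one inserts $[L,y_1]$ twice. As all other insertions are functions, this amounts to differentiating $\rho$ in both arguments. The other two give the third cumulant of $\sV_j$ and the covariance of $\sF_j$ and $\sV_j$ in the reference model, which both equal $8c^3$. Hence, for polynomials $f$,
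\begin{align*}
\E[f(T_n)]&=\g(f)+r\,\g\big(\mathfrak af'+\tfrac43\mathfrak bf'''-4\mathfrak b\,(yf')'\big)+O(r^2)\\
&=\g(f)+r\,\g\big(f'\cdot[\mathfrak a-\tfrac43\mathfrak b(2y^2+1)]\big)+O(r^2).
\end{align*}
The term with $\mathfrak b$ is the skewness term of \cite{GM}. The whole effect of drift and leverage is carried by $\mathfrak a$. With $J=\lfloor n^{1/10}\rfloor$ and $\tau_j=\lfloor jn/J\rfloor/n$, we set
\[
\hat{\mathfrak a}=JB_n\sum_{j=1}^{J-1}(X_{\tau_j}-X_{\tau_{j-1}})(X_{\tau_{j+1}}-X_{\tau_j}),\qquad \hat{\mathfrak b}=\frac{n^2B_n^3}{15}\sum_{i=1}^n(\Delta_i^nX)^6 .
\]
Thus $\hat{\mathfrak a}$ is a rescaled autocovariance of low frequency returns. The statistic $r\hat{\mathfrak a}$ is simple of size $rJ^2$, and $\E[\hat{\mathfrak a}^\circ]=\mathfrak a+O(1/J)$ by Lemma \ref{smooth}. Lemma \ref{mom}(i) gives $\hat{\mathfrak b}=C^{-3/2}\int_0^1c(S_t)^3dt+O(r)$. Let
\[
\pi(y)=n^{-1/2}\big[\hat{\mathfrak a}-\tfrac43\hat{\mathfrak b}\,(2y^2+1)\big].
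\]
By Proposition \ref{indep} and Lemma \ref{mom}(ii), $\E[f(\psi_\pi(T_n))]=\g(f)+O(r/J+r^2J^4)$ for polynomials $f$. The proof of Proposition \ref{herm} applies, since $\hat{\mathfrak b}$ is regular in the sense of Section \ref{s85}. We conclude that in every model
\[
d_{TV}\big(\psi_\pi(T_n),\,N(0,1)\big)=O(n^{-3/5}).
\]

\section{Proofs}\label{s8}
\subsection{A product formula}
\begin{lemma}\label{prod}
Let $a_1,\dots,a_p$ and $e_1,\dots,e_{p'}$ be observable functions, let $\varphi_l$ be bounded deterministic functions and $u_j\in[0,1]$. Then
\begin{equation}\label{pf}
\E\Big[C^{-s/2}\prod_l\int_0^1\varphi_l\,da_l(S)\prod_je_j(S_{u_j})\Big]=\sum_{\Pi}\int_{[0,1]^\Pi}\rho_\Pi\prod_{\bl\in\Pi}\varphi_\bl(t_\bl)\,dt_\bl .
\end{equation}
The sum runs over the partitions $\Pi$ of $\{1,\dots,p\}$ into singletons and pairs, and $\varphi_\bl=\prod_{l\in\bl}\varphi_l$. The correlation function $\rho_\Pi$ is obtained by inserting, in chronological order, $e_j$ at $u_j$ and $A_\bl$ at $t_\bl$, where $A_{\{l\}}=[L,a_l]$ and $A_{\{l,l'\}}=\Gamma(a_l,a_{l'})$.
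\end{lemma}
\begin{proof}
For $\mathsf a\subset\{1,\dots,p\}$, $f\in C_p^\infty$ and $t\le v$, put
\begin{align*}
J_{\mathsf a}(t)&=\prod_{l\in\mathsf a}\int_0^t\varphi_l\,da_l(S)\prod_{u_j\le t}e_j(S_{u_j}),\\
P_{t,v}^ef(x)&=\E\Big[f(\bar S_v)\prod_{t<u_j\le v}e_j(S_{u_j})\,\Big|\,\bar S_t=x\Big].
\end{align*}
The process $J_{\mathsf a}(t)P^e_{t,v}f(\bar S_t)$ is continuous. We apply It\^o's formula between the times $u_j$ and use the backward equation. For $\mathsf a\ne\emptyset$ this gives
\[
\E[J_{\mathsf a}(v)f(\bar S_v)]=\sum_{\bl\subset\mathsf a,\ |\bl|\in\{1,2\}}\int_0^v\varphi_\bl(t)\,\E\big[J_{\mathsf a\setminus\bl}(t)\,(A_\bl P^e_{t,v}f)(\bar S_t)\big]dt .
\]
Since $A_\bl P^e_{t,v}f\in C_p^\infty$, the identity can be iterated, starting from $v=1$ and $f=f_s$.
\end{proof}

For the noise we use the formula that expresses moments through cumulants,
\begin{equation}\label{cum}
\E[\eps_{t_{i_1}}\cdots\eps_{t_{i_p}}\,|\,S]=\sum_\Pi\prod_{\bl\in\Pi}\sum_i1_{\{i_l=i\text{ for all }l\in\bl\}}\,\kappa_{|\bl|}(S_{t_i}),
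\end{equation}
where $\Pi$ runs over all partitions without singletons.

\subsection{Computation of moments}
\begin{lemma}\label{mom}
\begin{itemize}
\item[(i)] If $\sQ_j$ are forms of a fixed even degree at positions $j$, then $r\sum_j(\sQ_j-\overline{\sQ}_j)=O(1)$.
\item[(ii)] Let $G$ be a product of a fixed number of observations $Y_{t_i}$ and values $e(S_u)$ of observable functions. For integers $p,l,s\ge0$,
\[
\E[Z_n^pF_n^lG\,C^{-s/2}]-\g(y^p)\,\E[G\,C^{l+(p-s)/2}]\in\cL(r).
\]
The representation \eqref{L} has no remainder, and it is uniform in the times occurring in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
We start with (ii). We expand $Z_n^pF_n^lG$ using \eqref{dec}, Lemma \ref{struct}(i) and $Y_{t_i}=y_1(S_{t_i})+\eps_{t_i}$. Besides values of observable functions, a term contains three kinds of factors, which we call legs. The {\it local legs} $k^{-1/2}\zeta_\lambda$ belong to a form. The {\it global legs} $\int\varphi_n\,de(S)$ come from $\Upsilon_n$. The {\it pinned legs} $\eps_{t_i}$ come from $G$.

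We apply \eqref{cum} to the noise legs and then \eqref{pf} to the others. The expectation becomes a finite sum, over partitions of the legs into blocks and over chronological orders, of integrals of correlation functions against universal measures. The variable $\overline{\sV}_j$ produces the same insertion as a block that consists of the two legs of $\sV_j$. By inclusion and exclusion, the centring therefore deletes exactly the partitions that contain such a block. We now bound the total variation of the measure attached to any other partition.

{\it Blocks.} Fix the positions of all forms, and bound their coefficients by $K$ times the indicators of their windows. The bound then factorizes over the blocks. After summation over its index, a local leg of type $(i,1)$ contributes an integrand $O(r^{-1})$ on an interval of length $O(h)$. So a pair of such legs has weight $O(1)$. One such leg, alone or paired with a global leg, has weight $O(r)$. A noise block with $b\ge1$ local legs has weight $O(k^{1-b/2})$ if it contains no pinned leg, in which case $b\ge2$. Otherwise it has weight $O(k^{-b/2})$. Blocks without local legs have weight $O(1)$.

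Call a block {\it small} if it contains a local leg and is not a pair of two local legs. We have shown that all blocks have weight $O(1)$ and that small blocks have weight $O(r)$.

{\it Components.} Connect two forms if they have legs in a common block. The positions of connected forms differ by $O(1)$. Every $\sV$-form carries a factor $r$, and every $\sF$-form a factor $r^2$. After summation over the positions, a connected component with $u$ $\sV$-forms, $v$ $\sF$-forms and $b$ small blocks thus has weight
\begin{equation}\label{count}
O(r^{u+2v-2+b}).
\end{equation}
We have $u+2v\ge2$ unless the component is a single $\sV$-form. In that case its legs lie in two small blocks, or in one block together with a pinned leg. Either way they have weight $O(r^2)$, and the component has weight $O(r)$.

Consequently, all components have weight $O(1)$. A term belongs to $\cL(r)$ unless it has no factor $r\Upsilon_n$, no small block, and only components with $(u,v)=(2,0)$ or $(0,1)$. In these remaining terms only functions are inserted. The two kinds of components add up to $C_n'$ and $C_n''$, and there are $\g(y^p)$ ways to match the $\sV$-forms. So the remaining terms sum to
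\[
\g(y^p)\,\E\big[(C_n')^{p/2}(C_n'')^lG\,C^{-s/2}\big],
\]
which is zero for odd $p$.

We replace the factors $C_n'$ and $C_n''$ by $C$ one at a time, using Lemma \ref{struct}(ii). Terms of the first kind contribute to $\cL(r)$. A term of the second kind contains a leg $\int\varphi\,de'(S)$ with $\int|\varphi|=O(h)$, so it contributes to $\cL(h)$ by \eqref{pf}. This proves (ii).

For (i) we expand an even moment in the same way. The centring deletes the partitions in which the legs of some form are paired among themselves. A component with $u$ forms and $b$ small blocks has weight $O(r^{u-2+b})$, and $b\ge1$ if $u=1$. Since correlation functions are bounded, the moment is $O(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{first}}
Let $A$ be an adapted process, depending on $n$, with $A_t=O(1)$. We call it {\it slow} if $A_t-A_s=O(r)$ for $|t-s|\le h$. We call it {\it oscillating} if, for some constant $K$, we have $\E[A_t|\F_{t-Kh}]=O(r)$ for $t\ge Kh$. An array $(A_i)$ is identified with the process equal to $A_i$ on $[t_i,t_{i+1})$. We use the following facts.
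\begin{itemize}
\item[(O1)] The slow processes form an algebra, which contains $f(S)$ for $f\in C_p^\infty$. The product of a slow and an oscillating process is oscillating.
\item[(O2)] The average of an oscillating process over $[t-Kh,t]$, with bounded deterministic weights, is oscillating.
\item[(O3)] If $A$ is oscillating, then $r^{-1}\int_0^tA_s\,ds$ is slow.
\end{itemize}
Only the bound $\int_0^tA_sds=O(r)$ needs a proof. The integrals of $A$ over consecutive intervals of length $h$ are $O(h)$. Their conditional expectations, given the past $K+1$ intervals earlier, are $O(hr)$. After subtracting these, the sum splits into boundedly many martingales. Each is $O(h\cdot h^{-1/2})$ by Burkholder's inequality.

Both $U(t)$ and $U_i'$, the latter with $t=t_i$, can be written as
\begin{equation}\label{U}
r^{-1}\int_0^t\varphi_t(s)\,dX_s+k^{-1/2}\sum_{t_l<t}\varphi_t^*(t_l)\,\eps_{t_l},
\end{equation}
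with bounded deterministic weights supported in $[t-Kh,t]$. Hence they are oscillating, and $M_n=O(1)$. It\^o's formula for $(\Delta_i^nX)^2$ gives
\begin{align*}
r\sum_j(\sV_j-\overline{\sV}_j)={}&\int_0^1U(t)\,dX_t+\frac1{\sqrt n}\sum_iU_i'\eps_{t_i}\\
&+\frac1{\sqrt{nk}}\sum_iq((i,2),(i,2))\big(\eps_{t_i}^2-w(S_{t_i})\big).
\end{align*}
The last term is a martingale of order $k^{-1/2}=O(r)$. The drift part of the first term is $O(r)$ by (O1) and (O3). Since $\Upsilon_n=O(1)$, we get $Z_n=M_n+O(r)$.

Let $\tau=(t-(K+1)h)^+$. By the It\^o isometry, for $\tau>0$ the variable $\E[U(t)^2c(S_t)|\F_\tau]$ equals, up to $O(r)$, the value obtained by dropping the drift and freezing $c$ and $w$ at $S_\tau$. The difference between $U(t)^2c(S_t)$ and this frozen value is therefore oscillating. The same holds for $(U_i')^2w(S_{t_i})$. By (O3), $C_n$ equals the total of the frozen values up to $O(r)$. This total is the second expression for $C_n'$ in \eqref{Cprime}, up to $O(r)$ and up to the terms $\lambda=\lambda'=(i,2)$, which are $O(1/k)$. Thus $C_n=C+O(r)$ by Lemma \ref{struct}(ii). Finally, $F_n=C_n''+O(r)=C+O(r)$ by Lemmas \ref{mom}(i) and \ref{struct}(ii). \qed

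\subsection{Proofs of Propositions \ref{indep} and \ref{estim}}
\begin{proof}[Proof of Proposition \ref{indep}]
By Proposition \ref{first}, $\p[F_n<\gamma_0/2]$ decays faster than any power of $n$. Also $B_n=O(h^{-1/2})$. Taylor's formula therefore gives, for all integers $s\ge0$ and $J\ge1$,
\[
B_n^s=\sum_{l<J}\binom{-s/2}{l}C^{-s/2-l}(F_n-C)^l+O(r^J).
\]
Take $J=4N$ and let $G$ be a product of observations. We insert this expansion into $T_n^pGB_n^s=Z_n^pGB_n^{p+s}$, multiply out $(F_n-C)^l$ and apply Lemma \ref{mom}(ii). For $l\ge1$ the main terms cancel. For $l=0$ the main term is $\g(y^p)\E[GC^{-s/2}]$. All bounds are uniform in the times occurring in $G$, so we may sum over the monomials of $R_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estim}]
By Lemma \ref{smooth}, we may assume that the functions in \eqref{L} are derivatives $\partial^\alpha\rho$ of basic correlation functions, with $|\alpha|<\alpha_0$ for some $\alpha_0\ge1$. Let $\Delta=\lfloor n^{1-\delta/\alpha_0}\rfloor/n$, and choose an integer $J$ with $(J-\alpha_0)\delta/\alpha_0\ge N$. Given a point $u$ of the $m$-dimensional simplex, consider the product grid with coordinates
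\[
\frac{\lfloor n(1-(m+1)J\Delta)u_l\rfloor}{n}+(lJ+\nu_l)\Delta,\qquad \nu_l=0,\dots,J-1,\quad l=1,\dots,m .
\]
For large $n$, each of its $J^m$ nodes consists of strictly increasing sampling times and lies within $O(\Delta)$ of $u$. (For small $n$ we put $R_n=0$.) We apply $\partial^\alpha$ at $u$ to the tensor Lagrange interpolant of $\rho$ on this grid. The result is a linear combination of the values of $\rho$ at the nodes, with universal weights $O(\Delta^{-|\alpha|})=O(n^\delta)$. The rule is exact for the Taylor polynomial of $\rho$ at $u$ of degree $J-1$. Since the simplex is convex, its error is $O(\Delta^{J-|\alpha|})=O(n^{-N})$, uniformly in $u$.

We integrate over $u$ and use \eqref{basic}. This produces a simple statistic $R_n^{(1)}$ of size $a_nn^\delta$ with $\E[(R_n^{(1)})^\circ]=\vartheta_n+O(n^{-N})$. Proposition \ref{indep} with $f=1$ shows that
\[
\vartheta_n-\E[R_n^{(1)}]\in\cL(ra_nn^\delta)\subset\cL(a_nn^{-1/8}).
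\]
We repeat the construction for this difference. The sum of the first $8N$ statistics obtained in this way has the required properties.
\end{proof}

\subsection{A derivative in the direction of $M_n$}\label{s85}
We use Malliavin calculus with respect to $(W,\xi_0,\dots,\xi_n)$, treating $S_0$ as a parameter, see \cite{Nu}. For fixed $n$ the variables $S_t$ belong to $\mathbb D^\infty$, with norms bounded in $t$. So do all variables built from them below. The function
\[
\chi^\star(x,y)=\int_0^1\E\big[(\partial_y\chi)(x,sy+\sqrt{1-s^2}\,\xi_0)\big]ds
\]
belongs to $C_p^\infty$ and solves $y\chi^\star-\partial_y\chi^\star=\chi$. It follows that $\E[(\chi^\star\partial_y\chi)(x,\xi_0)]=w(x)$. We put $u_t=U(t)\sigma(S_t)$ and
\[
\D G=\int_0^1u_t\cdot D_tG\,dt+\frac1{\sqrt n}\sum_iU_i'\,\chi^\star(S_{t_i},\xi_i)\,\partial_{\xi_i}G,\qquad \nabla=r^{-1}\D .
\]
The process $u$ is adapted, and $U_i'$ does not depend on $\xi_i$. The duality formula thus reads
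\begin{equation}\label{dual}
\E[\D G]=\E[M_nG].
\end{equation}
The operator $\D$ obeys the chain rule and preserves measurability with respect to $\F_t$ and $\F_{t_i-}$. For adapted $a$ it satisfies $\D\int a\,dW=\int\D a\,dW+\int a\cdot u\,dt$. Hence
\begin{equation}\label{comm}
\nabla^j\int a\,dW=\int\nabla^ja\,dW+r^{-1}\sum_{l<j}\int\nabla^l\big((\nabla^{j-1-l}a)\cdot u\big)\,dt .
\end{equation}
We call $G$ {\it regular} if $\nabla^jG=O(1)$ for all $j\ge0$. Regular variables form an algebra.

\begin{lemma}\label{reg}
All forms, the variables $V$, $V_n$, $F_n$, $B_n$, $rM_n$ and all simple statistics of size $1$ are regular. Moreover, $\D M_n=C+O(r)$.
\end{lemma}
\begin{proof}
We prove the following statements by induction on $j$.
\begin{itemize}
\item[(A)] $\nabla^jS$ is slow, and $d\nabla^jS=\alpha^j\,dW+r^{-1}\beta^j\,dt$ with $\alpha^j=O(1)$ and $\beta^j$ oscillating.
\item[(B)] $\nabla^j\eps_{t_i}=\mu_i^j+k^{-1/2}\nu_i^j$, where $\mu_i^j=O(1)$ is $\F_{t_i}$-measurable, $\E[\mu_i^j|\F_{t_i-}]=0$ and $\nu^j$ is oscillating.
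\item[(C)] $\nabla^jU$ and $\nabla^jU'$ are oscillating.
\end{itemize}
They hold for $j=0$. Suppose that they hold below $j$, and apply \eqref{comm} to the equation of $S$. The integrands in the last sum involve only orders below $j$, and they are oscillating by (O1). So this sum is slow by (O3). Also $\nabla^jb^{[i]}(S)=\partial_xb^{[i]}(S)\nabla^jS+O(1)$, with $\partial_xb^{[i]}$ bounded. The inequalities of Burkholder and Gronwall give $\nabla^jS=O(1)$, and (A) follows.

Next, $\nabla\xi_i=k^{-1/2}U_i'\chi^\star(S_{t_i},\xi_i)$. Therefore $\nabla^j\eps_{t_i}$ is a finite sum of terms
\[
k^{-m/2}f(S_{t_i},\xi_i)\,A_i\prod_{l=1}^m\nabla^{j_l}U_i',\qquad j_l<j,\quad f\in C_p^\infty,
\]
where $A_i$ is a product of coordinates of $\nabla^lS_{t_i}$ with $l\le j$. If $m=0$, then $f$ is an $x$-derivative of $\chi$ and is centred in $\xi_i$. These terms form $\mu_i^j$. If $m=1$, we condition on $\F_{t_i-}$ and use (O1). The terms with $m\ge2$ are $k^{-1/2}O(r)$. This proves (B).

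Finally, we apply $\nabla^j$ to \eqref{U}. By (A) and (B) we obtain a martingale increment of order $O(1)$ over the window, plus averages of $\beta^j$ and $\nu^j$. So (C) follows from (O2).

By (A) and (B), $\nabla^j\zeta_{(i,a)}$ is $\F_{t_i}$-measurable and $O(1)$, and its conditional mean given $\F_{t_{i-1}}$ is $O(k^{-1/2})$. We claim that any sum of the type \eqref{form} whose factors have these three properties is $O(1)$. Split the sum according to which factors carry the largest time index $i$, and let $b$ be their number. Each part is $k^{-b/2}$ times a sum, over $O(k)$ values of $i$, of the product of these $b$ factors with an $\F_{t_{i-1}}$-measurable sum of lower degree. The claim follows by induction on the degree, using Minkowski's inequality if $b\ge2$ and Burkholder's inequality if $b=1$.

By the Leibniz rule, forms are regular, and hence so are $V_n$ and $F_n$. The variables $V$ and $Y_{t_i}$ are regular by (A) and (B). The derivatives of $x\mapsto h^{-1/2}\beta(x/h)$ are bounded by powers of $n$, and they are uniformly bounded on $[\gamma_0/2,\infty)$. Since $\p[F_n<\gamma_0/2]$ decays faster than any power of $n$, the variable $B_n$ is regular.

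Formula \eqref{comm}, statements (A)--(C) and the identity $r(nk)^{-1/2}=1/n$ show that $rM_n$ is regular. For $j=1$ they give
\[
\D M_n=\nabla(rM_n)=\int_0^1|u_t|^2dt+\frac1n\sum_i(U_i')^2(\chi^\star\partial_y\chi)(S_{t_i},\xi_i)+O(r),
\]
where the remainder collects the martingale terms. Replacing $\chi^\star\partial_y\chi$ by its conditional mean $w$ costs $O(n^{-1/2})$. Thus $\D M_n=C_n+O(r)=C+O(r)$.
\end{proof}

\subsection{Proof of Proposition \ref{herm}}
We drop the index $n$ and assume $p_0\ge2$. About the coefficients we use only that $r^{-1/2}R_p$ is regular.

{\it Step 1.} Let $\Xi=Z-M$. Then $\Xi=O(r)$. Since $r\Xi$ is regular, we also have $\D^j\Xi=O(r^{j-1})$. For even $p$, we apply \eqref{dual} to $\Xi(\D\Xi)^{p-1}$ and use H\"older's inequality. This gives
\[
\|\D\Xi\|_p^2\le\|M\Xi\|_p\,\|\D\Xi\|_p+(p-1)\|\Xi\,\D^2\Xi\|_{p/2},
\]
so that $\D\Xi=O(r)$. Next, $T=O(1)$ and $rT$ is regular, whence $\D^jT^p=O(r^{(j-p)^+})$. As $T'-BM=B\Xi+\sum_pR_pT^p$, we obtain
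\begin{equation}\label{Dj}
\D^j(T'-BM)=O\big(r^{1/2+(j-p_0)^+}\big),\qquad j\ge0.
\end{equation}

{\it Step 2.} Put $\eta=r^{1/(2p_0+2)}$ and $m=8(p_0+1)N$, so that $\eta^m=O(n^{-N})$. Let $\cB$ be the algebra of all sequences $G$ with $\D^jG=O(\eta^j)$ for all $j\ge0$. It contains the regular variables and $\eta M$, and $\D\cB\subset\eta\cB$. A regular variable of order $O(r)$ belongs to $\eta^2\cB$. By \eqref{Dj} we have $T'-BM\in\eta\cB$. Together with Lemma \ref{reg}, this yields
\[
\Theta:=1-B\,\D T'=(1-B^2\D M)-B\,(rM)\nabla B-B\,\D(T'-BM)\in\eta^2\cB .
\]
Hence $B'=B\sum_{l<m}\Theta^l\in\cB$ satisfies $B'\D T'=1-\Theta^m$ and $T'-B'M\in\eta\cB$. The linear operator
\[
\cA G=(B'M-T')G-\D(B'G)
\]
therefore maps $\cB$ into $\eta\cB$. In particular, $\cA^j1=O(\eta^j)$.

{\it Step 3.} Let $G\in\cB$, and let $\varphi$ be a polynomial or a bounded $C^1$ function with bounded derivative. Formula \eqref{dual}, applied to $\varphi(T')B'G$, gives
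\begin{equation}\label{stein}
\E\big[(\varphi'(T')-T'\varphi(T'))G\big]=\E[\varphi(T')\,\cA G]+\E[\varphi'(T')\Theta^mG].
\end{equation}
Since $H_{j-1}'-yH_{j-1}=-H_j$, iteration of \eqref{stein} shows that
\begin{equation}\label{HA}
\E[H_j(T')]=(-1)^j\E[\cA^j1]+O(\eta^m).
\end{equation}
This proves the first assertion.

For bounded continuous $f$, let $\varphi=\mathcal Sf$ be the bounded solution of $\varphi'-y\varphi=f-\g(f)$. Both $\|\varphi\|_\infty$ and $\|\varphi'\|_\infty$ are at most $4\|f\|_\infty$, see \cite[Chapter 3]{NP}. Applying \eqref{stein} $m$ times, we get
\[
\E[f(T')]=\sum_{j<m}\g(\mathcal S^jf)\,\E[\cA^j1]+\|f\|_\infty O(\eta^m).
\]
Gaussian integration by parts gives $\g(fH_j)=-j\,\g(H_{j-1}\mathcal Sf)$ for $j\ge1$. Hence $\g(\mathcal S^jf)=(-1)^j\g(fH_j)/j!$, and \eqref{HA} yields the second assertion for continuous $f$. Continuous functions determine the total variation norm of a finite signed measure, so the proof is complete. \qed

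\subsection{Proof of Theorem \ref{main}}
Let $a_n=rn^\delta$ and $\epsilon_\nu=r(rn^{2\delta})^\nu$. Then $a_n=O(r^{1/2})$ and $\epsilon_\nu=O(rn^{-\nu/8})$. We write $T^{(\nu)}=\Psi^{(\nu)}(T_n)$. We show by induction that the coefficients of $\Psi^{(\nu)}(y)-y$ are simple of size $a_n$ and that
\begin{equation}\label{ind}
\E[H_p(T^{(\nu)})]\in\cL(\epsilon_\nu)\qquad\text{for all }p\ge1 .
\end{equation}
For $\nu=0$ this is Proposition \ref{indep} with $R_n=1$.

Suppose that the claim holds for $\nu$. Then Propositions \ref{herm} and \ref{estim} apply, and the statistics $R_j$ in \eqref{rec} are simple of size $\epsilon_\nu n^\delta=O(a_n)$. So the coefficients of $\Psi^{(\nu+1)}(y)-y$ are simple of size $a_n$. With the convention $R_p=0$ for $p\ge m$, the two propositions give
\begin{equation}\label{unb}
\E[R_p]=\E[H_p(T^{(\nu)})]+O(n^{-N})\qquad\text{for all }p\ge1.
\end{equation}
Multiplying out the polynomials, we find
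\[
H_p(T^{(\nu+1)})=H_p(T^{(\nu)})-\sum_{j=1}^{m-1}\frac p{j!}R_j\,(H_{p-1}H_{j-1})(T_n)+\sum_lR_l'T_n^l,
\]
where the last sum is finite. Each term of $R_l'$ contains one of the $R_j$ and a further factor of size $a_n$. Hence $R_l'$ is simple of size $a_n\epsilon_\nu n^\delta=\epsilon_{\nu+1}$. By \eqref{basic} and Proposition \ref{indep}, the expectation of the last sum belongs to $\cL(\epsilon_{\nu+1})$.

For the middle sum we use the orthogonality relation $p\,\g(H_{p-1}H_{j-1})=j!\,1_{\{j=p\}}$. By Proposition \ref{indep}, its expectation equals $\E[R_p]$ plus an element of $\cL(r\epsilon_\nu n^\delta)\subset\cL(\epsilon_{\nu+1})$. By \eqref{unb}, the term $\E[R_p]$ cancels $\E[H_p(T^{(\nu)})]$ up to $O(n^{-N})$. This proves \eqref{ind} for $\nu+1$.

For $\nu=8N$ we have $\epsilon_\nu=O(n^{-N})$. Since correlation functions are bounded, \eqref{ind} shows that $\E[H_p(\Psi_n(T_n))]=O(n^{-N})$ for every $p\ge1$. Proposition \ref{herm} turns this into the bound in total variation. A simple statistic of size $a_n$ is $O(a_n)$ by Lemma \ref{reg}, and $\Psi_n'\ge(3/4)^{8N}$ by \eqref{mono}. This completes the proof of Theorem \ref{main}. \qed

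\begin{thebibliography}{99}
\bibitem{AS} L. Abramovitch and K. Singh. Edgeworth corrected pivotal statistics and the bootstrap. {\it Ann. Statist.} 13, 116--132, 1985.
\bibitem{B} A. D. Barbour. Asymptotic expansions based on smooth functions in the central limit theorem. {\it Probab. Theory Related Fields} 72, 289--303, 1986.
\bibitem{CMO} L. Camponovo, Y. Matsushita and T. Otsu. Empirical likelihood for high frequency data. {\it J. Bus. Econom. Statist.} 38, 621--632, 2020.
\bibitem{GM} S. Gon\c calves and N. Meddahi. Bootstrapping realized volatility. {\it Econometrica} 77, 283--306, 2009.
\bibitem{Ha83} P. Hall. Inverting an Edgeworth expansion. {\it Ann. Statist.} 11, 569--576, 1983.
\bibitem{Ha92} P. Hall. On the removal of skewness by transformation. {\it J. Roy. Statist. Soc. Ser. B} 54, 221--228, 1992.
\bibitem{HLL} L. He, Q. Liu and Z. Liu. Edgeworth corrections for spot volatility estimator. arXiv:2007.11405, 2020.
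\bibitem{Ho} U. Hounyo. A local Gaussian bootstrap method for realized volatility and realized beta. {\it Econometric Theory} 35, 360--416, 2019.
\bibitem{HV} U. Hounyo and B. Veliyev. Validity of Edgeworth expansions for realized volatility estimators. {\it Econom. J.} 19, 1--32, 2016.
\bibitem{JLMPV} J. Jacod, Y. Li, P. Mykland, M. Podolskij and M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. {\it Stochastic Process. Appl.} 119, 2249--2276, 2009.
\bibitem{K} H. Kunita. {\it Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press, 1990.
\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan. Edgeworth expansion on Wiener chaos. arXiv:2510.14002, 2025.
\bibitem{NP} I. Nourdin and G. Peccati. {\it Normal Approximations with Malliavin Calculus.} Cambridge University Press, 2012.
\bibitem{Nu} D. Nualart. {\it The Malliavin Calculus and Related Topics.} Second edition, Springer, 2006.
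\bibitem{PVY} M. Podolskij, B. Veliyev and N. Yoshida. Edgeworth expansion for the pre-averaging estimator. {\it Stochastic Process. Appl.} 127, 3558--3595, 2017. arXiv:1512.04716.
\bibitem{PV} M. Podolskij and M. Vetter. Estimation of volatility functionals in the simultaneous presence of microstructure noise and jumps. {\it Bernoulli} 15, 634--658, 2009.
\bibitem{PY} M. Podolskij and N. Yoshida. Edgeworth expansion for functionals of continuous diffusion processes. {\it Ann. Appl. Probab.} 26, 3415--3455, 2016.
\bibitem{Y} N. Yoshida. Martingale expansion in mixed normal limit. {\it Stochastic Process. Appl.} 123, 887--933, 2013.
\bibitem{ZMA} L. Zhang, P. Mykland and Y. A\"it-Sahalia. Edgeworth expansions for realized volatility and related estimators. {\it J. Econometrics} 160, 190--203, 2011.
\end{thebibliography}
\end{document}
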